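\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\hom{\text{\sf hom}}
\def\HH{\mathcal{H}}
\def\WW{\mathcal{W}}

\title{\bf Graphs containing $K_4$ are not locally common:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents\bigskip

\begin{abstract}
A graph is {\it common} if, among all $2$-colorings of the edges of a large
complete graph, the random one has asymptotically the fewest monochromatic
copies of it. It is {\it locally common} if at least no uniformly small
perturbation of the random coloring does better. Cs\'oka, Hubai and Lov\'asz
showed that a graph with a $K_4$ subgraph is never locally common,
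strengthening a theorem of Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason.

We give a self-contained proof that takes less than a page. The perturbation is
a small multiple of an odd tensor power of a $4\times4$ matrix that goes back
to Thomason. Its analysis uses only the Cauchy--Schwarz inequality, a
congruence modulo $3$, and a count of the $4$-colorings of four nodes.
\end{abstract}

\section{Introduction}

If the edges of a large complete graph are colored red and blue at random, then
about a $2^{1-|E(F)|}$ fraction of the copies of a graph $F$ are monochromatic.
When no coloring does asymptotically better, $F$ is called {\it common}.
Goodman \cite{Good} showed that the triangle has this property. Erd\H{o}s
expected the same of every complete graph, but Thomason \cite{Tho1} found
better colorings already for $K_4$. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and
Thomason \cite{JST} then extended this to all graphs with a $K_4$ subgraph.

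One may still hope that the random coloring is a local minimum, and Franek and
R\"odl \cite{FraRo} obtained a result of this kind for $K_4$. Cs\'oka, Hubai
and Lov\'asz \cite{CHL} separated two meanings of ``local''. For {\it weakly
locally common} graphs the admissible size of a perturbation may depend on its
direction, and for {\it locally common} graphs it may not. Their main theorem
says that graphs containing $K_4$ fail to be locally common, although all of
them are weakly locally common.

The proof in \cite{CHL} shrinks the support of the perturbation until only
subgraphs on four nodes matter, and then takes tensor powers. This calls for a
kernel $U$ with zero row sums and $t(C_4,U)+t(K_4,U)<0$. Such a kernel is built
from a $4\times4$ matrix, by taking a product with a large complete graph and
gluing signed copies of the result along a hypergraph of large girth.

The older approach of \cite{JST} relies on information about subgraph densities
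in Thomason's colorings, which come from quadratic forms over the two-element
field and can be written as products of small graphs \cite{Tho2}. Behague,
Morrison and Noel \cite[Section 4]{BMN} adapted this approach to pairs of
graphs, using tensor products of the same $4\times4$ matrix. They quote what
they need from \cite[Lemma 10]{JST} without repeating its proof, which is a
fairly involved Fourier-analytic argument. (Our description of that lemma
follows their account.)

The purpose of this note is to prove the theorem of \cite{CHL} with neither the
construction nor the Fourier analysis. The matrix, the expansion over subgraphs
and the use of odd tensor powers all come from the papers just cited, and the
density bounds we use are weaker than known ones (see Remark \ref{REM:TUTTE}).
Our contribution is the following shortcut. The density of $K_4$ in the matrix
is $-1/2$, and every other subgraph of density $-1/2$ only helps. So there is
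no need to find the dominant subgraphs, or to make $K_4$ the only one. It is
enough that no density exceeds $1/2$ in absolute value, and that none equals
$+1/2$. The first fact is the Cauchy--Schwarz inequality, and the second is a
congruence modulo $3$.

\section{Preliminaries}

\subsection{Graph limits}

All graphs are finite and simple, and isolated nodes are allowed. Following
\cite{CHL,HomBook}, we write $\WW_1$ for the set of symmetric measurable
functions $U:~[0,1]^2\to[-1,1]$. The {\it density} of a graph $H$ in a bounded
symmetric measurable function (a {\it kernel}) $U$ is
\[
t(H,U)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\,dx .
\]
Adding isolated nodes to $H$ does not change it.

A kernel $U\in\WW_1$ describes the coloring in which red and blue have
densities $(1+U)/2$ and $(1-U)/2$. This coloring is no better for $F$ than the
random one exactly when
\begin{equation}\label{EQ:COMMON}
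t(F,1+U)+t(F,1-U)\ge2 .
\end{equation}
Thus $F$ is common if \eqref{EQ:COMMON} holds throughout $\WW_1$. It is {\it
locally common} if, for some $\eps>0$, \eqref{EQ:COMMON} holds for all
$U\in\WW_1$ with $\|U\|_\infty\le\eps$. It is {\it weakly locally common} if,
for each fixed $U\in\WW_1$, the kernel $\eps U$ satisfies \eqref{EQ:COMMON} for
all sufficiently small $\eps>0$.

\subsection{Subgraph densities}

Let $\HH$ be the set of spanning subgraphs of $F$ with a positive even number
of edges. When we multiply out the products on the left of \eqref{EQ:COMMON},
the terms with an odd number of factors $U$ cancel, leaving
\begin{equation}\label{EQ:EXPAND}
t(F,1+U)+t(F,1-U)=2+2p(F,U),\qquad p(F,U)=\sum_{H\in\HH}t(H,U).
\end{equation}
So \eqref{EQ:COMMON} says that $p(F,U)\ge0$.

We regard a symmetric $k\times k$ matrix $M$ as a kernel by cutting $[0,1]$
into $k$ equal intervals. Give each coloring $x:~V(H)\to\{1,\dots,k\}$, proper
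or not, the {\it weight} $\prod_{uv\in E(H)}M(x_u,x_v)$, and let $\hom(H,M)$ be
the sum of the weights. Then $t(H,M)=\hom(H,M)/k^{|V(H)|}$. The tensor product
$M\otimes N$ has entries $M(i,j)N(i',j')$. A coloring for $M\otimes N$ is a
pair of colorings, and its weight is the product of their weights, so
\begin{equation}\label{EQ:TENSOR}
t(H,M\otimes N)=t(H,M)\,t(H,N).
\end{equation}

\section{Locally common graphs}

We now prove the theorem of Cs\'oka, Hubai and Lov\'asz \cite[Theorem
3.1]{CHL}, with an explicit perturbation. Put
\[
A=\begin{pmatrix}
\phantom{-}1&-1&-1&-1\\
-1&\phantom{-}1&-1&-1\\
-1&-1&\phantom{-}1&-1\\
-1&-1&-1&\phantom{-}1
\end{pmatrix}.
\]

\begin{theorem}\label{THM:MAIN}
Let $F$ be a graph with a $K_4$ subgraph, and let $0<\eps\le1$. Then
$p(F,\eps A^{\otimes m})<0$ for all sufficiently large odd $m$. In particular,
$F$ is not locally common.
\end{theorem}

\begin{proof}
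With respect to $A$, a $4$-coloring has weight $-1$ if an odd number of edges
join nodes of different colors, and weight $1$ otherwise.

\begin{claim}\label{CLAIM:K4}
$t(K_4,A)=-1/2$.
\end{claim}

A coloring of $K_4$ has weight $-1$ exactly when its color classes have sizes
$3,1$ or $2,1,1$. There are $4\cdot4\cdot3=48$ colorings of the first kind and
$6\cdot4\cdot3\cdot2=144$ of the second. So $192$ of the $256$ colorings have
weight $-1$, and $t(K_4,A)=(64-192)/256=-1/2$.

\begin{claim}\label{CLAIM:BOUND}
If $H$ has at least one edge, then $-1/2\le t(H,A)<1/2$.
\end{claim}

Let $n=|V(H)|$. Choose an edge $uv$, and fix the colors of the other $n-2$
nodes. The weight then has the form $f(x_u)A(x_u,x_v)g(x_v)$ with
$f,g\in\{-1,1\}^4$, and its sum over $x_u$ and $x_v$ is $f^{\sf T}Ag$. The rows
of $A$ are orthogonal and have length $2$, so
$|f^{\sf T}Ag|\le\|f\|\,\|Ag\|=2\cdot4=8$. Therefore
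\[
|\hom(H,A)|\le 8\cdot4^{n-2},\qquad\text{that is,}\qquad |t(H,A)|\le1/2 .
\]
Next, permute the colors $1,2,3$ cyclically. This preserves weights, and groups
the colorings into triples, except for the one that uses only color $4$, whose
weight is $1$. Hence $\hom(H,A)\equiv1\pmod3$. Since
$8\cdot4^{n-2}\equiv2\pmod3$, the value $t(H,A)=1/2$ is impossible. This proves
Claim \ref{CLAIM:BOUND}.

\medskip

Now \eqref{EQ:EXPAND} and \eqref{EQ:TENSOR} give
\begin{equation}\label{EQ:MAIN}
2^m\,p(F,\eps A^{\otimes m})=\sum_{H\in\HH}\eps^{|E(H)|}\bigl(2t(H,A)\bigr)^m .
\end{equation}
Let $m\to\infty$ through odd values. By Claim \ref{CLAIM:BOUND}, each number
$2t(H,A)$ lies in $[-1,1)$, so its $m$-th power tends to $0$ or is constantly
$-1$. By Claim \ref{CLAIM:K4}, the second case occurs for the member of $\HH$
formed by the six edges of a $K_4$. So the finite sum in \eqref{EQ:MAIN}
converges to a limit that is at most $-\eps^6$, and it is eventually negative.
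As $\|\eps A^{\otimes m}\|_\infty=\eps$ can be arbitrarily small, $F$ is not
locally common.
\end{proof}

The case $\eps=1$ is the theorem of \cite{JST} that $F$ is not common. The two
remarks below are not needed for the proof.

\begin{remark}
The perturbations in \cite{CHL} are {\it balanced}, meaning that all their row
sums are zero. This can be arranged here too. Let $S=ss^{\sf T}$, where
$s=(1,-\frac12,-\frac12)^{\sf T}$. Then $\eps A^{\otimes m}\otimes S$ is
balanced, and its entries lie in $[-\eps,\eps]$. Passing to this kernel
multiplies the term of $H$ in \eqref{EQ:MAIN} by
\[
t(H,S)=\prod_{v\in V(H)}\frac{1+2(-1/2)^{\deg v}}{3}.
\]
This factor is independent of $m$, nonnegative, and positive for $K_4$. So the
limit of the sum is still negative.
\end{remark}

\begin{remark}\label{REM:TUTTE}
The exact values of $t(H,A)$ are classical. Up to sign, $\hom(H,A)$ is a
partition function of the four-state Potts model, corresponding to the Tutte
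polynomial at the point $(-1,-1)$. Rosenstiehl and Read \cite{RR} proved that
$T(H;-1,-1)=(-1)^{|E(H)|}(-2)^b$, where $b$ is the dimension of the
intersection of the binary cycle and cut spaces. For a graph with $n$ nodes and
$c$ components this gives $t(H,A)=(-1/2)^{n-c-b}$, which also shows why the
value $+1/2$ is missing.
\end{remark}

\section{Weakly locally common graphs}

The exponent $m$ in Theorem \ref{THM:MAIN} has to grow as $\eps\to0$, because
no single direction works for all $\eps$. This is the companion result of
\cite[Section 4]{CHL}. For completeness we include their argument in the case
relevant here.

\begin{prop}\label{PROP:WEAK}
If $F$ has a $C_4$ subgraph, and in particular if it has a $K_4$ subgraph, then
$F$ is weakly locally common.
\end{prop}

\begin{proof}
Fix $U\in\WW_1$, which we may assume is not zero almost everywhere, and put
$d(x)=\int U(x,y)\,dy$. By \eqref{EQ:EXPAND},
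$p(F,\eps U)=c_2\eps^2+c_4\eps^4+O(\eps^6)$, where $c_r$ is the sum of $t(H,U)$
over the spanning subgraphs with $r$ edges. Two adjacent edges contribute
$\int d^2$ to $c_2$, and two disjoint edges contribute $(\int d)^2$. Since $F$
has adjacent edges, $c_2>0$ unless $d=0$ almost everywhere.

If $d=0$ almost everywhere, then every graph with a node of degree $1$ has
density $0$, as we see by integrating over that node first. Hence $c_2=0$, and
only the $4$-cycles of $F$ contribute to $c_4$. Each contributes $t(C_4,U)$,
which is positive, being the sum of the fourth powers of the eigenvalues of a
nonzero self-adjoint Hilbert--Schmidt operator. So $c_4>0$. In both cases
$p(F,\eps U)>0$ for all small $\eps>0$.
\end{proof}

\section{Open problems}

Our perturbation is a matrix of order $4^m$, and we have not tried to keep $m$
small. What is the least order, as a function of $\eps$, of a symmetric matrix
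$M$ with entries in $[-\eps,\eps]$ and $p(K_4,M)<0$?

The proof has no bearing on the problem, raised in \cite{CHL}, of
characterizing weakly locally common graphs. Hancock, Kr\'al', Krnc and Volec
\cite{HKKV} have analyzed the expansion of $p(F,\eps U)$ up to order
$\eps^{12}$, and their results suggest that a full answer will be complicated.

\end{document}
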